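# Certifying best subsets without a minimum-signal condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huo and Ni gave a sufficient condition for a subset found by a stepwise algorithm to lie inside the minimizer of a criterion such as AIC or BIC. We prove an inequality that sharpens their theorem and also contains the later semidefinite (perspective) certificate. It yields a closed-form test of exact optimality. For every fixed design with Gram matrix $G$, every mean vector and Gaussian noise, stepwise search finds the optimum and the test certifies it with probability $1-O(\lambda m\|G-I\|^2)$. For Gaussian $n\times m$ designs and arbitrary coefficients, we compute a certified optimum in time $\mathrm{poly}(n)e^{O(\lambda m^2/n)}$. For AIC this is polynomial when $n\gtrsim m^2/\log m$. In contrast, the Huo–Ni, restricted-eigenvalue and optimal perspective certificates all fail on pure noise throughout $m\ll n\ll m^2\log m$.

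## 1. Setting and previous results

Let $\Phi\in\mathbb R^{n\times m}$ have full column rank and, without loss of generality, unit columns $\phi_i$. Put
$$G=\Phi^T\Phi,\qquad R=G-I,\qquad \rho=\|R\|,\qquad \tau=\sqrt\lambda>0 .$$
Minimizing $\|y-\Phi x\|^2+\lambda\|x\|_0$ amounts to finding an *optimal* subset of $[m]=\{1,\dots,m\}$, that is, a minimizer of
$$F(S)=\min_{\operatorname{supp}x\subseteq S}\|y-\Phi x\|^2+\lambda|S|.$$

For a candidate $\Omega$, let $x$ be its least-squares coefficient vector, $b=\Phi^T(y-\Phi x)$, and $z=x+b$. Note that $b$ vanishes on $\Omega$.

We write $v_A$ for $v$ with the entries outside $A$ set to zero, and $R_A,G_A$ for principal submatrices. Let $\|b\|_{(k)}$ be the Euclidean norm of the $k$ entries of $b$ largest in magnitude, and let $\sigma_k=\min_{|A|\le k}\lambda_{\min}(G_A)$.

**Huo and Ni** [1, Theorem 3.1], building on [2], proved that a set $\Omega$ of size $k$ lies in every optimal subset if
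$$\min_{i\in\Omega}|x_i|>\sup_{k'}\frac{\|b\|_\infty+\sqrt{\|b\|_{(k+k')}^2+(k-k')\lambda\sigma_{k+k'}}}{\sigma_{k+k'}}.\tag{HN}$$
The supremum is over those $k'$ for which the root is real.

**Gap tests.** Carlsson, Gerosa and Olsson [3] certify a sufficiently sparse candidate when the $|z_i|$ avoid an interval around $\tau$; see [4] for extensions. Such a test requires at least that, for some $k\ge|\Omega|$,
$$\sigma_kx_i^2\ge\lambda\quad(i\in\Omega),\qquad b_i^2\le\sigma_k\lambda\quad(i\notin\Omega).\tag{Gap}$$

**Perspective certificates.** Dong, Chen and Linderoth [5] compute the best perspective relaxation by semidefinite programming. It dominates the relaxation of Pilanci, Wainwright and El Ghaoui [6]. It replaces $\lambda 1\{x_i\ne0\}$ by $\lambda-(\tau-\sqrt{d_i}|x_i|)_+^2$, where $0\preceq D=\operatorname{diag}(d_i)\preceq G$. By the first-order conditions (compare Dong [7]), it is exact precisely when some $\Omega$ and some such $D$ satisfy
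$$d_ix_i^2\ge\lambda\quad(i\in\Omega),\qquad b_i^2\le d_i\lambda\quad(i\notin\Omega).\tag{P}$$
Relaxations of this kind underlie safe screening and screening cuts [8]. Still stronger relaxations appear in [9].

**Guarantees of success.** Exactness guarantees for dense Gram matrices, such as [3, 6, 10], assume that the nonzero true coefficients are large, so that the optimum is the true support. They do not cover AIC with many null covariates, or coefficients near the selection threshold. Fattahi and Gómez [11] recently obtained polynomial-size formulations that are exact with high probability under mild assumptions on the data, but for matrices of fixed bandwidth. I know of no comparable earlier guarantee for dense designs.

## 2. New results

**Theorem 1.** Let $\Omega$ be any subset and $D=\operatorname{diag}(d_i)$ any positive diagonal matrix. Define
$$(a_i,g_i)=\begin{cases}(-x_i,\ d_ix_i^2-\lambda),&i\in\Omega,\\ (b_i/d_i,\ \lambda-b_i^2/d_i),&i\notin\Omega,\end{cases}\qquad g(A)=\sum_{i\in A}g_i .$$
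Then for every $A\subseteq[m]$,
$$F(\Omega\triangle A)-F(\Omega)\ge g(A)+a_A^T(D-DG^{-1}D)a_A.\tag{1}$$
In particular, (P) implies optimality. Also, the Huo–Ni theorem remains true after deleting $\|b\|_\infty$ from (HN) and replacing $\|b\|_{(k+k')}$ by $\|b\|_{(k')}$.

The useful feature of (1) is that it does not require $D\preceq G$. **From now on, $a$ and $g$ are defined with $D=I$.** Call $\Omega$ *stable* if all $g_i\ge0$. These are the usual coordinatewise minima [12]. If no single addition or deletion lowers $F(\Omega)$, then $\Omega$ is stable. So optimal sets are stable, and so is the output of any bidirectional stepwise search.

For stable $\Omega$, put
$$p_i=\lambda+g_i,\qquad t_i=g_i/p_i,\qquad \gamma=\|RG^{-1}R\|\le \rho^2\|G^{-1}\|,$$
and **relabel the covariates so that $t_1\le\dots\le t_m$**. Define
$$q(A)=g(A)+a_A^TRa_A-\gamma\|a_A\|^2 .$$

**The triangular test.** A stable $\Omega$ is the unique optimal subset if
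$$t_i>\gamma+2\sum_{j<i}|R_{ij}|\qquad\text{for all }i.\tag{T}$$
Unlike (HN) and (Gap), this involves no restricted eigenvalues and can be checked in polynomial time.

**The algorithm.**

1. Start from the full model. Make the best single addition or deletion until none lowers $F$. Call the result $\Omega$.
2. Let $\eta_0=0$. For $r\ge1$, let $\eta_r\ge0$ be the least number with $R_{[r]}+\operatorname{diag}(t_i/4+\eta_r)_{i\le r}\succeq0$. For $B\subseteq\{r+1,\dots,m\}$ define
$$\ell_r(B)=q(B)+\sum_{i\le r}\min\{0,\ g_i+2a_i(Ra_B)_i-(\gamma+\eta_r+t_i/4)a_i^2\}.$$
3. Search a tree with root $(m,\emptyset)$. Discard a node $(r,B)$ if $\ell_r(B)>0$. Otherwise, if $r>0$, create the children $(r-1,B)$ and $(r-1,B\cup\{r\})$. Return the best sets $\Omega\triangle B$ among the surviving leaves $(0,B)$.

The algorithm returns exactly the optimal subsets on every input. We count real arithmetic operations and treat eigenvalue computations as polynomial time.

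In the remaining theorems the noise variance is scaled to one and $\lambda\ge1$. This covers $C_p$ and AIC ($\lambda=2$), BIC ($\lambda=\log n$) and RIC ($\lambda=2\log m$). The letters $C,c$ denote positive absolute constants that may change from line to line.

**Theorem 2 (every fixed design).** Let $y\sim N(f,I_n)$ with arbitrary $f$, and put $\kappa=\lambda m\rho^2$. With probability at least $1-C\kappa$, there is exactly one stable set, and it passes (T). On this event every bidirectional stepwise search, from every starting point, ends at the certified optimum.

In the *Gaussian model*, $n\ge m$ and the columns are independent and uniform on the unit sphere. The response is $y=\Phi\beta+\xi$, where $\beta$ is deterministic and $\xi\sim N(0,I_n)$ is independent of $\Phi$. Put $\nu=\lambda m^2/n$.

**Theorem 3 (certified exact solution).** In the Gaussian model, for every $\beta$ and $u\ge1$, the algorithm stops within $n^Ce^{C(\nu+u)}$ operations with probability at least $1-e^{-u}$.

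**Theorem 4 (separation and sharpness).** In the Gaussian model, let $\beta=0$, fix $\lambda\ge1$, and let $m\to\infty$.

(a) Suppose $n/m\to\infty$ and $n=o(m^2\log m)$. With probability tending to one, no subset satisfies (P) or (Gap), and no optimal subset satisfies (HN).

(b) Let $n=\lceil m^2/\varepsilon^2\rceil$ for a sufficiently small fixed $\varepsilon>0$. With probability bounded away from zero, there is a non-optimal subset that no single addition or deletion improves.

In the Gaussian model $\kappa=O(\nu)$ with high probability, by Lemma 6. For AIC we therefore have the following, each with probability tending to one.

| Method | Result |
|---|---|
| (HN), (Gap), (P) | fail at $\beta=0$ if $m\ll n\ll m^2\log m$ |
| Stepwise from any start, then (T) | succeeds for every $\beta$ if $n\gg m^2$; this order is sharp |
| The algorithm | polynomial time for every $\beta$ if $n\gtrsim m^2/\log m$ |
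| The algorithm | time $\mathrm{poly}(n)e^{o(m)}$ for every $\beta$ if $n\gg m$ |

**Scope and credit.** The probabilistic results need weakly correlated covariates and say nothing about $m>n$. I do not claim that (T) beats (P) on every instance, and Theorem 4 does not address the relaxations of [9]. Counting local minima by a change of variables is the Kac–Rice idea, familiar from spin glasses [13]. Bounding a search tree by counting sets of small total margin comes from random integer programming [14]. The decoupling and net arguments are standard [15].

## 3. The deterministic statements

**Proof of Theorem 1.** Let $S=\Omega\triangle A$. Every vector supported on $S$ equals $x+\delta$, where $\delta=a_A+e$ and $e$ is supported on $S$. Its residual sum of squares plus $\lambda|S|$ exceeds $F(\Omega)$ by
$$\delta^TG\delta-2b^T\delta+\lambda(|S|-|\Omega|).$$
Checking the coordinates in $\Omega\setminus S$, $S\setminus\Omega$ and $S\cap\Omega$ separately gives
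$$\delta^TD\delta-2b^T\delta+\lambda(|S|-|\Omega|)=g(A)+e^TDe.$$
With $W=G-D$, it follows that
$$F(S)-F(\Omega)=g(A)+a_A^TWa_A+\min_{\operatorname{supp}e\subseteq S}\{2e^TWa_A+e^TGe\}.$$
The minimum lies between $-a_A^TWG^{-1}Wa_A$ and $0$. Since $W-WG^{-1}W=D-DG^{-1}D$, this proves (1). Unit column norms were not used.

If $D\preceq G$, the quadratic term in (1) is nonnegative. So (P) implies optimality; zero entries $d_i$ are handled by applying this to $(1-\epsilon)D+\epsilon\sigma_mI$ and letting $\epsilon\to0$.

Now let $\Omega'$ be optimal, $k'=|\Omega'|$ and $\sigma=\sigma_{k+k'}$. Apply (1) to the columns in $\Omega\cup\Omega'$ with $D=\sigma I$. For any $i\in\Omega\setminus\Omega'$ we get
$$0\ge\sigma x_i^2+\lambda(k'-k)-\|b\|_{(k')}^2/\sigma .$$
This is the stated improvement of (HN). ∎

For $D=I$, the same identity gives the two-sided bound
$$q(A)\le F(\Omega\triangle A)-F(\Omega)\le q(A)+\gamma\|a_A\|^2.\tag{2}$$
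In particular $F(\Omega\triangle\{i\})-F(\Omega)\le g_i$, so stepwise search ends at a stable set.

**Validity of (T).** For $j\le i$ we have $a_j^2\le p_j\le p_i$. So for $A\subseteq[i-1]$,
$$q(A\cup\{i\})-q(A)\ge p_i\Big(t_i-\gamma-2\sum_{j<i}|R_{ij}|\Big).\tag{3}$$
Under (T), this gives $q(A)>0$ for every nonempty $A$. Now apply (2).

**Validity of the algorithm.** Expanding $q(A\cup B)$ shows that
$$\ell_r(B)=\min_{A\subseteq[r]}\Big\{q(A\cup B)-a_A^TRa_A-\sum_{i\in A}(\eta_r+t_i/4)a_i^2\Big\}.\tag{4}$$
By the choice of $\eta_r$, we have $\ell_r(B)\le q(A\cup B)$ for all $A\subseteq[r]$. By (2), no $S$ with $F(S)\le F(\Omega)$ is ever discarded.

## 4. A change of measure

A stable set depends on the data in a complicated way. The next lemma lets us treat its vector $z$ as if it had independent Gaussian coordinates.

Fix $\Phi$, let $y\sim N(f,I_n)$, and put $\beta=G^{-1}\Phi^Tf$. A stable $\Omega$ is almost surely recovered from its vector $z$ by
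$$\Omega=\{i:|z_i|\ge\tau\},\qquad x=z_\Omega,\qquad b=z_{\Omega^c},\qquad g_i=|z_i^2-\lambda|.$$
Let $P_0$ be the *reference law* under which $z\sim N(\beta,I_m)$ and these formulas define $\Omega,x,b,g$. Call a set *nearly stable* if all its $g_i$ are at least $-1/m$.

**Lemma 5.** Suppose $\rho\le1/16$. There is a function $L(z)\ge0$ such that, for every measurable $\mathcal B$,
$$\mathbb E\,\#\{\text{stable }\Omega:z(\Omega)\in\mathcal B\}=\mathbb E_0[L1_{\mathcal B}],\qquad \mathbb E_0L^2\le e^{C\kappa}.$$
The expected number of nearly stable sets is at most $Ce^{C\kappa}$.

*Proof.* For fixed $\Omega$ we have $\Phi^Ty=Gz_\Omega+z_{\Omega^c}$. This is a linear map of $z$ with determinant $\det G_\Omega$. With $w=z-\beta$ and $b=z_{\Omega^c}$, it reads $\Phi^Ty-G\beta=Gw-Rb$. The left side is $N(0,G)$. So the density of $z(\Omega)$ relative to $P_0$ is
$$L_\Omega(z)=\frac{\det G_\Omega}{\sqrt{\det G}}\exp\Big(w^TR(b-w/2)-\tfrac12b^TRG^{-1}Rb\Big).\tag{5}$$
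The regions of $z$ in which the various $\Omega$ are stable partition $\mathbb R^m$ up to null sets. Summing over $\Omega$ proves the identity, with $L(z)=L_{\Omega(z)}(z)$.

Hadamard's inequality gives $\det G_\Omega\le1$. Since $\operatorname{tr}R=0$ and $\log(1+s)\ge s-s^2$ for $|s|\le1/2$, we have $\log\det G\ge-m\rho^2$. Thus
$$L^2\le e^{m\rho^2}\exp(w^TRv),\qquad v=2b-w.$$
The pairs $(w_i,v_i)$ are independent. Also $b_i^2\le2\lambda$, so $\|v\|^2\le16\lambda m+2\|w\|^2$.

Let $J$ be a uniformly random subset of $[m]$. Because $R$ has zero diagonal, $w^TRv=4\mathbb E_J[w_J^TRv_{J^c}]$. Apply Jensen's inequality and then integrate out $w_J$:
$$\mathbb E_0e^{w^TRv}\le\mathbb E_0e^{8\rho^2\|v\|^2}\le e^{128\kappa}(1-32\rho^2)^{-m/2}\le e^{C\kappa}.$$

For nearly stable sets, let $Y=\#\{i:|z_i^2-\lambda|\le1/m\}$. A given $z$ is compatible with $2^Y$ sets $\Omega$. Choose one by independent fair coins. The expected count is then $\mathbb E_0[2^YL_\Omega]$. The pairs $(w_i,v_i)$ are still independent and $b_i^2\le2\lambda$, so the second-moment bound still holds. Each index is counted in $Y$ with probability at most $2/m$, so $\mathbb E_04^Y\le e^6$. Cauchy–Schwarz finishes the proof. ∎

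Before sorting, the $t_i$ are independent under $P_0$, and whatever $\beta$ is,
$$P_0(t_i\le t)\le4\tau t.\tag{6}$$
Indeed, for $t\le1/2$ the event implies $\big||z_i|-\tau\big|\le g_i/\tau\le2\tau t$, and the normal density is below $1/2$. For $t>1/2$ the bound is trivial.

## 5. Proof of Theorem 2

We may assume $\kappa\le2^{-12}$. Then $\rho\le1/16$ and $\gamma\le2\rho^2$. The number $N$ of stable sets is at least one, so Lemma 5 gives $1\le\mathbb EN=\mathbb E_0L\le e^{C\kappa}$. Consequently
$$P(N\ge2)\le C\kappa,\qquad \mathbb E_0(L-1)^2\le C\kappa .$$

Let $\mathcal B$ be the set of $z$ for which (T) fails. The probability that some stable set fails (T) is at most
$$\mathbb E_0[L1_{\mathcal B}]\le P_0(\mathcal B)+\sqrt{C\kappa P_0(\mathcal B)}.$$
It remains to prove $P_0(\mathcal B)\le C\kappa$.

Use the unsorted labels and fix $i$. The process
$$X(t)=\sum_{j\ne i}|R_{ij}|1\{t_j\le t\}$$
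is independent of $t_i$, and the test fails at $i$ only if $t_i\le\gamma+2X(t_i)$.

By (6), the event $t_i\le4\tau\rho^2$ has probability at most $16\lambda\rho^2$. Outside this event $t_i>2\gamma$. Failure then implies $X(t)>t/8$ for the dyadic number $t\ge4\tau\rho^2$ with $t/2<t_i\le t$.

Since $\sum_jR_{ij}^2\le\rho^2$, we have $\mathbb E_0X(t)\le4\tau t\sqrt m\rho\le t/16$. Use a union bound for the terms with $|R_{ij}|>t$, and the fourth central moment for the sum of the others:
$$P_0(X(t)>t/8)\le4\tau t\,\#\{j:|R_{ij}|>t\}+\frac C{t^4}\Big(\lambda t^2\rho^4+\tau t\sum_{j:|R_{ij}|\le t}R_{ij}^4\Big).$$
Multiply by $P_0(t_i\le t)\le4\tau t$ and sum over dyadic $t\ge4\tau\rho^2$. The result is at most
$$C\lambda\sum_j\sum_{t<|R_{ij}|}t^2+C\tau^3\rho^4\sum_{t\ge4\tau\rho^2}\frac1t+C\lambda\sum_jR_{ij}^4\sum_{t\ge|R_{ij}|}\frac1{t^2}\le C\lambda\rho^2,$$
because each sum over $t$ is geometric. Summing over $i$ completes the proof. ∎

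## 6. Proof of Theorem 3

Write $s(A)=\sum_{i\in A}i$ and $\alpha=1/(30\tau m)$. Note that $1/n=900\alpha^2\nu$.

**Lemma 6.** There is an absolute constant $C_0$ with the following property. In the Gaussian model, let $n\ge Cm$, let $1\le K\le m$ be an integer, and label the columns independently of $\Phi$. With probability at least $1-e^{-K}$,
$$\|R_A\|\le C_0\sqrt{h/n}\quad\text{for all integers }h\ge K\text{ and all }A\text{ with }s(A)\le h^2.\tag{7}$$
On this event $\rho\le C_0\sqrt{m/n}\le1/16$. Moreover, with $\Lambda_r=1+\log_+(r/K)$, every $v$ supported on $[r]$ satisfies
$$|v^TRv|\le\alpha\sum_i(i/4+K+C\nu\Lambda_r)v_i^2.\tag{8}$$

*Proof.* A uniform unit vector $\phi$ satisfies $\mathbb Ee^{\langle\zeta,\phi\rangle}\le e^{\|\zeta\|^2/2n}$ for all $\zeta$. For a fixed unit $v$ and any $J$, the same bound therefore holds for $\Phi v_J$. Decoupling as in Lemma 5 gives, for $|\theta|\le n/6$,
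$$\mathbb Ee^{\theta v^TRv}\le\mathbb Ee^{4\theta\langle\Phi v_J,\Phi v_{J^c}\rangle}\le\mathbb Ee^{8\theta^2\|\Phi v_{J^c}\|^2/n}\le(1-16\theta^2/n^2)^{-n/2}\le e^{16\theta^2/n}.$$
The third step uses $e^{\|X\|^2/2}=\mathbb E_\zeta e^{\langle\zeta,X\rangle}$ with $\zeta$ standard Gaussian.

Hence $P(|v^TRv|>\delta)\le2e^{-n\delta^2/64}$ for $0<\delta\le1$. A $1/4$-net gives
$$P(\|R_A\|>2\delta)\le2\cdot9^{|A|}e^{-n\delta^2/64}.$$
If $s(A)\le h^2$, then $|A|\le2h$. The number of such sets is at most $e^h\prod_{i\ge1}(1+e^{-i/h})\le e^{2h}$. A union bound over these sets and over $K\le h\le m$ proves (7) for large $C_0$. The case $h=m$ covers every $A$, so it also gives the cases $h>m$ and the bound on $\rho$.

For (8), put $h_k=2^kK$. Split $v$ into pieces $v^k$ supported on $[1,h_0],(h_0,h_1],\dots$. At most $C\Lambda_r$ pieces are nonzero, and
$$v^TRv=\sum_k(v^k)^TR\Big(v^k+2\sum_{j<k}v^j\Big).$$
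By (7), the $k$th term has magnitude at most
$$2C_0\sqrt{h_k/n}\,\|v^k\|\|v\|\le\frac{\alpha h_k}8\|v^k\|^2+\frac{8C_0^2}{\alpha n}\|v\|^2.$$
Now use $1/(\alpha n)=900\alpha\nu$, and $h_k\le2i+K$ for $i$ in the $k$th block. ∎

Extend $P_0$ so that $\Phi$ has its usual law and is independent of $z\sim N(\beta,I)$. Under $P_0$, Lemma 6 applies to the sorted labels. Applying Lemma 5 conditionally on $\Phi$, on the event $\rho\le C_0\sqrt{m/n}$, gives
$$P\big(\exists\text{ stable }\Omega:(\Phi,z(\Omega))\in\mathcal B\big)\le e^{-m}+e^{C\nu}P_0(\mathcal B)^{1/2}.\tag{9}$$

**Step 1: the good event.** Put $K=\lceil C_1(\nu+u)\rceil$ for a large absolute constant $C_1$. If $K>m$, the trivial bound $2^{m+1}$ on the number of steps and of nodes suffices. So assume $K\le m$, which forces $n\ge C_1m$.

By (6), the sorted values satisfy $P_0(t_i<\alpha i)\le\binom mi(4\tau\alpha i)^i\le e^{-i}$. Combine this with Lemma 6 and (9). With probability at least $1-e^{-u}/2$, every stable set satisfies (7) in its own sorted labels, and also
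$$t_i\ge\alpha i\qquad(K\le i\le m).\tag{10}$$

**Step 2: the stepwise phase.** Starting from the full model, $F$ can decrease by at most $\lambda m$ in total. So at most $\lambda m^2=\nu n$ steps decrease it by more than $1/m$. By (2), every other step starts from a nearly stable set, and no set is visited twice. By Lemma 5 and Markov's inequality, there are at most $Ce^{C\nu+u}$ such sets, outside a further event of probability $e^{-u}/2$.

**Step 3: interactions are small compared with margins.** We claim that on the good event, for all $A$,
$$|a_A^TRa_A|\le g(A)/4+C\lambda\alpha K^2.\tag{11}$$
Let $h=\max(K,\lceil\sqrt{s(A)}\rceil)$. Since $\|a_A\|^2\le g(A)+2\lambda h$ and $\nu\le K$, (7) gives
$$|a_A^TRa_A|\le g(A)/16+C\lambda\alpha K^{1/2}h^{3/2}.$$
By Young's inequality and $h^2\le K^2+4s(A)$, the last term is at most $\lambda\alpha(s(A)/8+CK^2)$. Finally, (10) and $g_i\ge\lambda t_i$ give $g(A)\ge\lambda\alpha(s(A)-K^2)$. This proves (11).

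**Step 4: surviving nodes have small index sum.** Let $(r,B)$ survive, and let $A$ attain the minimum in (4). Apply (11) to $A\cup B$ and to $A$, and use $a_i^2\le p_i$ and $g_i=p_it_i$:
$$0\ge\ell_r(B)\ge\sum_{i\in A\cup B}p_i(t_i/4-\gamma-\eta_r)-C\lambda\alpha K^2.\tag{12}$$

By (10), $t_i\ge\alpha(i-K)$ for all $i$. Together with (8), this gives $\eta_r\le C\alpha K\Lambda_r$. Also $\gamma\le Cm/n\le C\alpha K$. Hence
$$t_i/4-\gamma-\eta_r\ge\alpha(i-K_r)/4,\qquad K_r=CK\Lambda_r .$$

A summand in (12) with $i\ge2K_r$ is therefore at least $\lambda\alpha i/8$. A negative summand has $t_i<4(\gamma+\eta_r)\le4(2\rho^2+\rho)<1/2$, so $p_i=\lambda/(1-t_i)\le2\lambda$. Thus each summand with $i<2K_r$ is at least $-\lambda\alpha K_r/2$. Inequality (12) now yields
$$s(B)\le CK^2\Lambda_r^2 .$$

**Step 5: counting.** All elements of $B$ exceed $r$. With $\theta=1/(K\Lambda_r^2)$, the number of survivors at level $r$ is at most
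$$e^{\theta CK^2\Lambda_r^2}\prod_{i>r}(1+e^{-\theta i})\le\exp\Big(CK+K\Lambda_r^2e^{-r/(K\Lambda_r^2)}\Big)\le e^{CK}.$$
The last step holds because $(1+\log_+x)^2\exp(-x/(1+\log_+x)^2)$ is bounded on $x\ge0$. There are $m+1$ levels, each survivor has at most two children, and each node takes polynomial time. ∎

## 7. Proof of Theorem 4

Constants may now depend on $\lambda$. Under $P_0$, the unsorted $g_i$ are i.i.d. with a density that is positive and continuous at $0$.

### Part (a)

Put $\omega=\log(m/\nu)\to\infty$ and $K_1=\nu\omega$. We have $K_1\ge\omega$ when $\nu\ge1$, and $K_1\ge\nu\log m$ when $\nu<1$. So the hypotheses give $K_1\to\infty$. Also $\log(m/K_1)\sim\omega$. Choose integers $K$ with $1+\nu\ll K\ll K_1$.

Fix a small $c_1>0$ and let $J=\{i:K_1<i\le c_1m\}$, in sorted labels. With $P_0$-probability at least $1-Ce^{-cK}$, (7) holds and so do the following:

1. $g_i\le Ci/m$ for $K\le i\le c_1m$.
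2. $|\Omega|\ge c_1m$, and each of the intervals $(0.9\tau,\tau)$ and $(\tau,1.1\tau)$ contains some $|z_i|$.
3. $\sum_{i\in J}R_{1i}^2/i\ge c\omega/n$ and $\sum_{i\in J}R_{1i}^2\ge cm/n$.

Items 1 and 2 are binomial Chernoff bounds. For item 3, the events $\{nR_{1i}^2\ge1/2\}$ are independent, and each has probability at least $1/12$ by the Paley–Zygmund inequality. Apply Chernoff's bound to their indicators, once with weights $K_1/i\le1$ and once with weights $1$.

Since $K\gg1+\nu$, (9) shows that with probability tending to one, every stable set has all these properties. In particular
$$g_1\le CK/m=o(\omega m/n).\tag{13}$$
Optimality, (P) and (Gap) each imply stability, because $d_i\le1$ and $\sigma_k\le1$. So it suffices to consider such a set.

*(P) fails.* Condition (P) implies $1-d_i\le g_i$, and hence $H:=R+\operatorname{diag}(g)\succeq G-D\succeq0$. Since $K+\nu\Lambda_m\le CK_1$, (8) and item 1 give
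$$v^THv\le C_2\sum_i(i/m)v_i^2\qquad\text{for all }v\text{ supported on }J.$$
Take $v_i=-mR_{1i}/(C_2i)$ on $J$, and let $e_1$ be the first coordinate vector. Then
$$0\le(e_1+v)^TH(e_1+v)\le g_1-\frac m{C_2}\sum_{i\in J}\frac{R_{1i}^2}i\le g_1-\frac{c\,\omega m}n .$$
This contradicts (13).

*(Gap) fails.* Let $v=(Re_1)_J$. The vector $e_1-v/\rho$ has at most $|\Omega|$ nonzero entries and squared norm at most $2$. Its quadratic form under $R$ is at most $-\|v\|^2/\rho$. So for $k\ge|\Omega|$,
$$1-\sigma_k\ge\|v\|^2/(2\rho)\ge c\sqrt{m/n}.$$
Condition (Gap) requires $g_1\ge1-\sigma_k$. This contradicts (13), because $\omega\le\log(n/m)$.

*(HN) fails.* The term $k'=k$ in the supremum is at least $2\|b\|_\infty>1.8\tau$, whereas $\min_{i\in\Omega}|x_i|<1.1\tau$. ∎

### Part (b)

Put $\delta=n^{-1/2}$, so that $m\delta\le\varepsilon$ and $m\delta\to\varepsilon$. For a constant $K$ chosen below, put $M=2C_0\sqrt K+1$. Let $\mathcal B$ be the event that (7) holds and

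1. $g_1,g_2\in[4\delta,5\delta]$;
2. $t_i\ge Mi\delta$ for all $i\ge3$;
3. $2a_1a_2R_{12}\in[-7\delta,-6\delta]$.

*The reference probability of $\mathcal B$ is bounded below.* Item 1 has a positive limiting probability, by the Poisson limit for the smallest $g_i$. Given any $z$ satisfying item 1, we have $|a_1a_2|\to\lambda$, and $R_{12}/\delta$ is asymptotically standard normal. So item 3 has conditional probability at least some $c_2>0$ that does not depend on $\varepsilon$. Fix $K$ with $e^{-K}\le c_2/2$. Then item 3 and (7) hold together with conditional probability at least $c_2/2$.

Given $g_1,g_2$ as in item 1, the other margins are i.i.d., conditioned to exceed $g_2$. For large $m$ they satisfy (6) with $8$ in place of $4$. So item 2 fails with conditional probability at most
$$\sum_{j\ge1}\binom mj(24\tau Mj\delta)^j\le\sum_{j\ge1}(24e\tau M\varepsilon)^j\le\tfrac12$$
for small $\varepsilon$. Hence $\liminf P_0(\mathcal B)>0$.

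*On $\mathcal B$ there is a non-optimal local minimum.* By (7), for small $\varepsilon$,
$$\sum_{j<i}|R_{ij}|\le\sqrt i\,\|R_{[i]}\|\le C_0\sqrt K\,i\delta,\qquad\gamma\le2C_0^2\varepsilon\delta\le\frac\delta{10\lambda}.$$
Thus $\gamma a_1^2$ and $\gamma a_2^2$ are at most $\delta/5$, and the right side of (3) exceeds $2\gamma p_i$ for $i\ge3$. It follows that $q$ is positive on $\{1\}$, $\{2\}$ and $\{1,2\}$, and then on every nonempty set. So $\Omega$ is the unique optimum.

By (2),
$$F(\Omega\triangle\{1,2\})-F(\Omega)\le Q:=g_1+g_2+2a_1a_2R_{12}\le\min(g_1,g_2)-\delta .$$
Both $q(\{1\})$ and $q(\{2\})$ exceed $Q$. For $i\ge3$ we have $q(\{1,2,i\})>q(\{1,2\})+2\gamma p_i\ge Q$. So every single addition or deletion strictly worsens the non-optimal set $\Omega\triangle\{1,2\}$.

*Return to the true law.* At most one stable set can have $(\Phi,z)\in\mathcal B$, since such a set is the unique optimum. By Lemma 5, the probability that one exists equals $\mathbb E_0[L1_{\mathcal B}]$.

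On $\mathcal B$ we have $m\rho^2=O(1)$. So the logarithms of the determinants in (5), and the last term of its exponent, are bounded. The entries $R_{ij}$ with $i<j$ are centered and uncorrelated, with variance $1/n$. So the remaining term $w^TR(b-w/2)$ has second moment $O(m^2/n)=O(1)$ under $P_0$.

By Chebyshev's inequality there is a constant $c_3>0$ such that, for large $m$, $L\ge c_3$ on a subset of $\mathcal B$ of probability at least $P_0(\mathcal B)/2$. Therefore $\liminf\mathbb E_0[L1_{\mathcal B}]>0$. ∎
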